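\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\adele}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\LG}{{}^{L}G}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bet}{\mathrm{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
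\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\half}{\tfrac12}

\begin{document}
\setcounter{tocdepth}{1}

\title[Periods, motivic cohomology, and the positive roots]
{Automorphic periods, motivic cohomology, and the sum of the positive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prasanna and Venkatesh that their
conjecture on motivic cohomology is compatible with the Ichino--Ikeda
conjecture. The cancellations of motivic periods and of $\Gamma$-factors,
which they verified case by case, both follow from one identity between
weights of the dual group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A harmonic form on an arithmetic manifold can be measured by its $L^2$-norm,
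or by its integral over a rational cycle. For a tempered cusp form in the
lowest cohomological degree, a conjecture of Prasanna and Venkatesh \cite{PV}
predicts that the two measurements differ by a regulator: the volume of a
motivic cohomology group of the adjoint motive.

Their main theorem derives this prediction, for cycles of Gan--Gross--Prasad
type, from standard conjectures on $L$-values and period integrals. Its proof
rests on a cancellation between the periods of a Rankin--Selberg motive and
those of the adjoint motive. They establish this by four separate matrix
computations, and point out that they lack an explanation for it. We give an
explanation here, and it makes the computations unnecessary.

We state the theorem informally in \S\ref{intro-thm} and describe the argument
in \S\ref{intro-idea}. Earlier work is discussed in \S\ref{intro-earlier}.
Sections \ref{sec-motives}--\ref{sec-periods} set out the hypotheses and
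their direct consequences. The theorem is proved in \S\ref{sec-main}, using
the identities of \S\ref{sec-weights}.

\subsection{The period theorem}\label{intro-thm}
The result is \cite[Theorem 7.4.1]{PV}.\footnote{Numbered references to
\cite{PV} are to the arXiv version of September 2016.} Its precise form is
Theorem \ref{main} below.

\begin{quote}
Let $\GG\supset\HH$ be $\SO_{n+1}\times\SO_n\supset\SO_n$ or
$\PGL_{n+1}\times\PGL_n\supset\GL_n$, over an imaginary quadratic field. Let
$\omega$ be the harmonic form of lowest degree attached to a tempered
cohomological cusp form $\Pi$ on $\GG$, let $\gamma$ be a cycle defined by
$\HH$, and let $L_\Pi$ be the motivic cohomology of the adjoint motive.
Assume the conjectures of Beilinson and Deligne, the existence of the motives
of $\Pi$, and the Ichino--Ikeda conjecture together with rationality
hypotheses on its local factors. Then
\[
\frac{\langle\omega,\gamma\rangle^2}{\langle\omega,\omega\rangle}
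\in\sqrt{\Q}\cdot(\vol L_\Pi)^{-1}.
\]
For $\PGL_{n+1}\times\PGL_n$ over $\Q$ there are two such ratios, and their
product lies in $\Q\cdot(\vol L_\Pi)^{-2}$.
\end{quote}

The hypotheses are those of \cite{PV}, and we also prove the nonvanishing
assertion made there. Over $\Q$ the conclusion is slightly sharper, since
\cite{PV} has $\sqrt\Q$ in place of $\Q$. We take definitions from \cite{PV}
but use none of its lemmas. We do not discuss its other piece of evidence
\cite[\S9]{PV}, which concerns analytic torsion.

\subsection{The source of the cancellation}\label{intro-idea}
Let $\rho$ be the representation of the dual group whose central $L$-value
occurs in the Ichino--Ikeda formula, and write $\dim\rho=2d$. Call a weight
positive if it pairs positively with the sum of the positive coroots. Then
\begin{equation}\label{key}
\text{\em the positive weights of $\rho$ and the positive roots have the same sum.}
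\end{equation}
Let $N$ be the number of positive roots. By \eqref{key}, the representations
$\wedge^d\rho$ and $\wedge^N\gh$ have the same top irreducible constituent.
So the corresponding exterior powers of the Rankin--Selberg motive and of the
adjoint motive have, up to a twist, a \emph{common direct summand}. The two
periods that must cancel are one and the same period of this summand. Pairing
\eqref{key} with the sum of the positive coroots gives the cancellation of
the powers of $\pi$ in the archimedean $L$-factors.

These two observations replace \cite[\S8]{PV} and the computation of
archimedean $L$-factors in \cite[\S7]{PV}. They apply to all the groups at
once, and to motives with any field of coefficients.

The smallest example is an elliptic curve over $\Q$, with $\GG=\PGL_2$. Here
$\rho$ is twice the standard representation, with weights $\pm e$, and
\eqref{key} says that $e+e$ is the positive root. One has $\vol L_\Pi=1$. If
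$\Omega^+$ and $i\Omega^-$ are the real and imaginary periods, the two ratios
in the theorem are rational multiples of $\Omega^+/\Omega^-$ and
$\Omega^-/\Omega^+$.

\subsection{Earlier work}\label{intro-earlier}
The overall plan, to express both sides through $L$-values, is that of
\cite{PV}. The invariant $\lambda$ and Lemma \ref{weight0} come from
\cite[Lemma 2.2.2]{PV}, and \S\ref{sec-periods} follows the outline of
\cite[\S6]{PV}. We shorten these preliminaries too: we need neither the
twisted real structure on $\fa_G$, nor the fixed point computations of
\cite[\S6.2]{PV}, nor the classification of cohomological representations.

Quadratic periods such as $\lambda$, and their relation to Deligne's periods,
were studied by Harris \cite{Harris1}, who compared adjoint periods with the
Ichino--Ikeda formula for unitary groups in \cite{Harris2}. The principle
that an identity of characters forces a relation between periods is due to
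Yoshida \cite{Yoshida}, and \cite[\S8]{PV} mentions his framework as an
alternative. Deligne and Raghuram \cite{DR} give it a Tannakian form and apply
it to the ratio $c^+/c^-$. Proposition \ref{cancel} is an instance of the same
principle.

The identity \eqref{key} is familiar in another language. It is the vanishing
of the Weyl vector of a Lie superalgebra $\mathfrak{gl}(n+1|n)$,
$\mathfrak{osp}(2m|2m)$ or $\mathfrak{osp}(2m+2|2m)$, for a positive system
whose simple roots are all odd. See \cite{BFGT,BFT} for the link between
these superalgebras and our pairs $(\GG,\HH)$. Our contribution is to use the
identity to prove the period theorem.

\subsection{Notation}
We write $a\sim b$ if $a\in\Q^*b$, and $a\approx b$ if $a^2\sim b^2$. An
$L$-function $L$ is a product over finite places, and $\Lambda=L_\infty L$ is
its completion. A star denotes the leading Laurent coefficient. With
$\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$
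we have, for integers $j\geq1$,
\begin{equation}\label{gamma}
\Gamma_\R(j)\sim\pi^{-\lfloor j/2\rfloor},\qquad
\Gamma_\C(j)\sim\pi^{-j},\qquad \Gamma_\R^*(0)=2 .
\end{equation}
We put $[\GG]=\GG(\Q)\backslash\GG(\adele)$ and $\Gal_\Q=\Gal(\Qbar/\Q)$.

\section{Motives and the conjectures of Deligne and Beilinson}\label{sec-motives}

We recall the two conjectures, and express each in terms of a single invariant
$\lambda$. We work in the conjectural framework of \cite[\S2.1]{PV}, in which
pure motives form a semisimple Tannakian category and have motivic cohomology.

\subsection{A period invariant}
Let $X$ be a motive over $\Q$, pure of some weight, with coefficients in a
number field $k$. Its Hodge decomposition is
\[
X_\C=X_\Bet\otimes_\Q\C=X_\dR\otimes_\Q\C=\bigoplus X^{p,p'},\qquad
X^{p,p'}\simeq\gr^pX_\dR\otimes_\Q\C .
\]
The involution $F_\infty$ of $X_\Bet$ has eigenspaces $X_\Bet^\pm$. Extended
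$k\otimes\C$-linearly, it exchanges $X^{p,p'}$ and $X^{p',p}$. Put
$X^>=\bigoplus_{p>p'}X^{p,p'}$ and $X^<=\bigoplus_{p<p'}X^{p,p'}$. The first
is the complexification of a step of the Hodge filtration of $X_\dR$, and the
second maps isomorphically onto the complexified quotient by another step. So
both have de Rham $k$-structures. Using bases for these, define
\[
\lambda(X)=\det\bigl(F_\infty\colon X^>\to X^<\bigr)\in(k\otimes\C)^*/k^* .
\]

\subsection{Motives of weight $-1$}\label{deligne}
If $X$ has weight $-1$, let $c^\pm(X)$ be the determinant, in $k$-bases, of
the projection $X_\Bet^\pm\otimes\C\to X^<$. Deligne's conjecture
\cite[\S2]{Deligne} asserts that $L(0,X)\in k\cdot c^+(X)$ inside
$k\otimes\C$.

\begin{lemma}\label{weight-1}
Let $X$ have weight $-1$ and rank $2d$, with $d$ even and
$\det X\simeq\Q(d)\otimes k$. Let $\psi$ be an odd quadratic character,
regarded as an Artin motive. Then
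\[
c^+(X)\,c^+(X\otimes\psi)=\pi^d\lambda(X)\quad\text{in }(k\otimes\C)^*/k^*.
\]
\end{lemma}

\begin{proof}
Let $C^\pm$ and $\Phi$ be the matrices whose determinants define $c^\pm(X)$
and $\lambda(X)$. The comparison isomorphism from
$(X_\Bet^+\oplus X_\Bet^-)\otimes\C$ to $X^<\oplus X^>$ has matrix
\[
\begin{pmatrix}C^+&C^-\\ \Phi^{-1}C^+&-\Phi^{-1}C^-\end{pmatrix}.
\]
Its determinant $(-2)^dc^+(X)c^-(X)/\lambda(X)$ is the period of $\det X$,
namely $(2\pi i)^d\sim\pi^d$. Now $F_\infty=-1$ on $\psi$, and the period
$\delta$ of $\psi$ has rational square because $\psi^{\otimes2}$ is trivial.
Hence $c^+(X\otimes\psi)=\delta^dc^-(X)\sim c^-(X)$.
\end{proof}

\subsection{Motives of weight zero}\label{beilinson}
Let $A$ have weight $0$ and rational coefficients, and let
$S\colon A\otimes A\to\Q(0)$ be a nondegenerate symmetric pairing. Then
\[
A_\Bet^+\otimes\R=A^0\oplus(1+F_\infty)(F^1A_\dR\otimes\R),\qquad
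A^0:=A^{0,0}\cap(A_\Bet^+\otimes\R),
\]
and the summands are orthogonal for $S$, by their Hodge types. The Deligne
cohomology $H^1_{\mathcal D}(A_\R,\R(1))$ is the quotient by the second
summand; we identify it with $A^0$.

Beilinson's conjecture \cite{Beilinson}, in the form used in
\cite[\S2.1]{PV}, includes the continuation and functional equation of
$L(s,A)$. When there is no pole at $s=1$, it asserts that the regulator
identifies $H^1_{\mathcal M}(A_\Z,\Q(1))$ with a $\Q$-structure on $A^0$, and
that
\begin{equation}\label{bc}
\bigwedge_i x_i\wedge\bigwedge_j(1+F_\infty)y_j\ \sim\ L^*(0,A)\bigwedge_l b_l .
\end{equation}
Here $(x_i)$, $(y_j)$ and $(b_l)$ are $\Q$-bases of this $\Q$-structure, of
$F^1A_\dR$ and of $A_\Bet^+$.

\begin{lemma}\label{weight0}
If \eqref{bc} holds, then $\det S(x_i,x_j)\cdot\lambda(A)\sim L^*(0,A)^2$.
\end{lemma}

\begin{proof}
Take Gram determinants in \eqref{bc}. That of $(b_l)$ lies in $\Q^*$, because
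$S$ is rational on $A_\Bet$ and $F_\infty$ is an isometry. Since $A^>$ is
isotropic,
\[
S\bigl((1+F_\infty)y_i,(1+F_\infty)y_j\bigr)=2S(y_i,F_\infty y_j).
\]
The determinant of this matrix is $\sim\lambda(A)$, because $S$ pairs
$F^1A_\dR$ with $A_\dR/F^0$ perfectly over $\Q$.
\end{proof}

\section{The motives of a cohomological representation}\label{sec-setup}

We now fix the groups and the automorphic representation, say what is assumed
about its motives, and compute the volume of $L_\Pi$.

\subsection{Setup}\label{setup}
Let $\HH\subset\GG$ be the restrictions of scalars from $E$ to $\Q$ of one of
the following diagonally embedded pairs $\HH_E\subset\GG_E$.
\begin{enumerate}
\item $\SO(V)\subset\SO(V\oplus\langle1\rangle)\times\SO(V)$, where $E$ is
imaginary quadratic and $V$ is a quadratic space of dimension $n\geq2$.
\item $\GL_n\subset\PGL_{n+1}\times\PGL_n$, where $E$ is imaginary quadratic.
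\item $\GL_n\subset\PGL_{n+1}\times\PGL_n$, where $E=\Q$.
\end{enumerate}
As in \cite{PV}, $\GG$ is to have no central split torus. In cases (1) and (2)
let $\psi$ be the quadratic character of $E/\Q$. In case (3) let it be any odd
quadratic character.

Let $K_\infty\subset\GG(\R)$ and $U_\infty\subset\HH(\R)$ be maximal compact
subgroups. Then $K_\infty$ is connected, except that in case (3) it has two
components. Fix a level $K=\prod K_\ell\subset\GG(\adele_f)$ and put
$Y=[\GG]/K_\infty^\circ K$. Let $B$ be the $\Q$-valued trace form of
$\mathrm{Lie}(\GG)$ acting on $E^{n+1}\oplus E^n$, with $\mathfrak{pgl}$
identified with $\mathfrak{sl}$. It gives $Y$ a Riemannian metric. Put
$q=\dim\HH(\R)/U_\infty$.

Let $\Pi$ be a tempered cuspidal representation of $\GG(\adele)$, cohomological
for the trivial local system, with $\Pi^K\neq0$ and rational Hecke
eigenvalues. We impose the multiplicity one condition of \cite[\S7.1]{PV} on
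the Hecke eigenspace $H^q(Y,\R)_\Pi$. In cases (1) and (2) it is a line,
spanned by a real harmonic form $\omega$ coming from $\Pi$. In case (3) each
of its two eigenspaces under $K_\infty/K_\infty^\circ$ is such a line. We then
let $\omega$ span the line of sign $(-1)^{n+1}$, and $\omega_\psi$ the other.

\subsection{The dual group}\label{dual}
Let $\widehat T\subset\widehat B\subset\Gh$ be the pinned dual group of the
$\Q$-group $\GG$, with Lie algebra $\gh$, and let $\LG=\Gh\rtimes\Gal_\Q$. Let
$\Sigma$ be the sum of the positive coroots of $\Gh$; it is fixed by
$\Gal_\Q$. The \emph{height} of a weight $\mu$ is $\langle\mu,\Sigma\rangle$.
For a representation $W$ of $\LG$, let $W^+$ be the sum of the weight spaces
of positive height.

Since $\Pi_\infty$ is tempered and has the infinitesimal character of the
trivial representation, its parameter $\phi\colon W_\R\to\LG$ can be
conjugated so that
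\begin{equation}\label{parameter}
\phi(z)=\Sigma(z/|z|)\qquad(z\in\C^*).
\end{equation}

Let $\rho_0$ be the tensor product of the standard representations of the two
factors of the $L$-group of $\GG_E$. Put $\rho_E=\rho_0$ in case (1), where
one factor is orthogonal and the other symplectic. Put
$\rho_E=\rho_0\oplus\rho_0^\vee$ otherwise; as $\Pi=\overline\Pi$ is
self-dual, this gives the square of the Rankin--Selberg $L$-function. Let
$\rho$ be the representation of $\LG$ induced from $\rho_E$.

Thus $\rho$ is symplectic, and $d=\frac12\dim\rho$ is even. The weights of
$\rho$ have odd height (they are listed in \S\ref{identity}). In cases (1) and
(2) we have $\rho\otimes\psi\simeq\rho$.

\subsection{The motives}\label{motives}
As in \cite{PV}, we assume that $\Pi$ has a $\Gh$-motive, and an adjoint
motive arising from it. The former is a homomorphism from the motivic Galois
group to the $C$-group of \cite{BG}; see \cite[Appendix A]{PV}. A
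representation $W$ of $\LG$ over $\Qbar$, together with an integer $w$
congruent mod $2$ to all its heights, defines a representation of the
$C$-group. So it defines a motive $X(W,w)$ over $\Q$ of weight $w$. We use the
following parts of the assumption.
\begin{itemize}
\item[(b1)] $X$ is an additive tensor functor, and $X(\eta,-2j)=\eta(j)$ for a
character $\eta$ of $\Gal_\Q$.
\item[(b2)] For $p+p'=w$, the rank of $X(W,w)^{p,p'}$ is the number of weights
of $W$ of height $p-p'$, counted with multiplicity \cite[\S A.4]{PV}.
\item[(b3)] $L(s,X(W,w))=L(s-\frac w2,\Pi,W)$ for
$W=\rho,\ \rho\otimes\psi,\ \gh$. Because the Hecke eigenvalues are rational,
this holds at every complex embedding of the coefficient field. (The ramified
Euler factors of $\Pi$ are taken to be those of its Galois representation, as
in \cite[\S6.7]{PV}.)
\item[(b4)] $X(\gh,0)$ descends to a motive $A$ with rational coefficients.
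There is an isomorphism $A_\C\simeq\gh$ carrying the action of $W_\R$, given
by the Hodge structure and $F_\infty$, to $\Ad\circ\phi$. Under it the
standard trace form $S$ of $\gh$ comes from a pairing $A\otimes A\to\Q(0)$
\cite[Definition 4.2.1]{PV}.
\end{itemize}
We use $S$ to identify the adjoint and coadjoint motives, and we put
\[
M=X(\rho,-1),\qquad L_\Pi=H^1_{\mathcal M}(A_\Z,\Q(1)).
\]
Only finitely many motives and morphisms occur below. We fix a number field
$k$ that serves as coefficient field for all of them.

\subsection{The volume of $L_\Pi$}
Let $\TT\subset\GG_\R$ be a fundamental maximal torus and $\TT_s$ its maximal
split subtorus. Put $\fa_\Q=X_*(\TT_s)\otimes\Q$. The space
$\fa_G=\fa_\Q\otimes\C$ has the Hermitian metric $B(x,\bar y)$.

Choose a Borel subgroup containing $\TT_\C$ and opposite to its complex
conjugate. It identifies $X_*(\TT)$ with $X^*(\widehat T)$, and $S$ then
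identifies $X_*(\TT)\otimes\Q$ with $X_*(\widehat T)\otimes\Q$. By
\eqref{parameter}, $\gh^{\C^*}=\mathrm{Lie}(\widehat T)$. The action of
$W_\R/\C^*$ on this space matches complex conjugation on $X_*(\TT)$, since the
two lie in the same coset of the Weyl group and both reverse the positive
roots. Therefore $\fa_G=\gh^{W_\R}=A^0\otimes\C$.

This is the identification by which \cite{PV} regards the regulator as a map
$L_\Pi\to\fa_G$. For a $\Q$-basis $(x_i)$ of $L_\Pi$ one sets
$(\vol L_\Pi)^2=\det B(x_i,\bar x_j)$.

\begin{lemma}\label{volume}
Beilinson's conjecture for $A$ implies
$(\vol L_\Pi)^2\,\lambda(A)\sim L^*(0,\Pi,\Ad)^2$.
\end{lemma}

\begin{proof}
The value of a trace form on a cocharacter is the sum of the squares of its
weights. So $B$ and $S$ are both rational and definite on $\fa_\Q$. If $u$ is
the complex matrix expressing $(x_i)$ in a basis of $\fa_\Q$, it follows that
\[
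(\vol L_\Pi)^2\sim|\det u|^2,\qquad \det S(x_i,x_j)\sim(\det u)^2 .
\]
The second quantity is real, since $x_i\in A_\Bet\otimes\R$. Hence
$(\det u)^2=\pm|\det u|^2$, and we conclude by Lemma \ref{weight0}.
\end{proof}

\section{Cycles and period integrals}\label{sec-periods}

In this section we show that the working hypotheses of \cite{PV} express the
cohomological periods as quotients of \emph{completed} $L$-values, with no
further powers of $\pi$.

\subsection{The cycles}\label{cycles}
Let $U\subset\HH(\adele_f)$ be compact open, and let
$g=(g_\infty,g_f)\in\GG(\adele)$ satisfy
$g^{-1}U_\infty^\circ Ug\subset K_\infty^\circ K$. Right translation by $g$
gives a proper map
\[
\iota\colon Z(U)=[\HH]/U_\infty^\circ U\longrightarrow Y .
\]
An invariant orientation of $\HH(\R)/U_\infty^\circ$ gives a Borel--Moore
cycle $\gamma=\iota_*[Z(U)]$ of dimension $q$. In case (3), weighting $[Z(U)]$
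by $\psi\circ\det$ gives a second cycle $\gamma_\psi$, taken to be zero unless
$\psi\circ\det$ is trivial on $U$. A cuspidal class lifts canonically to
compactly supported cohomology \cite[\S5]{Borel}, so
$\langle\omega,\gamma\rangle=\int_{Z(U)}\iota^*\omega$ depends only on the
class of $\gamma$. Put
\[
P=\frac{\langle\omega,\gamma\rangle^2}{\langle\omega,\omega\rangle},\qquad
P_\psi=\begin{cases}P&\text{in cases (1), (2)},\\[2pt]
\langle\omega_\psi,\gamma_\psi\rangle^2/\langle\omega_\psi,\omega_\psi\rangle
&\text{in case (3)}.\end{cases}
\]
The data $(g,U)$ for $\gamma$ and for $\gamma_\psi$ may be equal or
different.\footnote{The proof in \cite{PV} works on $\GG\times\GG$ in case
(3), and its nonvanishing assertion has to be read with this freedom. For
example, let $n=1$, let $\Pi_2$ be compactly induced from the sign character
of $\PGL_2(\Z_2)\to S_3$, and let $\psi$ ramify at $2$. The invariant
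functional vanishes on the translate by $g$ of the inducing vector unless
$g\in\HH(\Q_2)\PGL_2(\Z_2)$. For those $g$ the $\psi$-equivariant functional
vanishes.}

\emph{We may assume that $K_\infty$ and $U_\infty$ are the standard compact
subgroups and that $g_\infty=1$.} The first condition is arranged by right
translations of $Y$ and $Z(U)$, and it gives $U_\infty\subset K_\infty$. Now
write $g_\infty=\exp(\xi)\kappa$ in the Cartan decomposition, with
$\kappa\in K_\infty$. The group $U_\infty^\circ$ fixes the point
$g_\infty K_\infty$, so it fixes $\xi$. The elements $\exp(t\xi)\kappa$, for
$0\leq t\leq1$, therefore define a homotopy of maps $Z(U)\to Y$. It is proper,
since it moves points a bounded distance. So we may replace $g_\infty$ by
$\kappa$, and translation by $\kappa$ changes our forms at most by a sign.

\subsection{Measures}
Let $\Delta_G=\prod_v\Delta_{G,v}$ be the product of the \emph{completed} zeta
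values of $E$ at the degrees of $\GG_E$, and define $\Delta_H$ likewise. The
degrees are
\begin{align*}
\GL_m&:\ 1,\dots,m; & \SO_{2m+1}&:\ 2,4,\dots,2m;\\
\PGL_m&:\ 2,\dots,m; & \SO_{2m}&:\ 2,4,\dots,2m-2,\ m.
\end{align*}
The last factor for $\SO_{2m}$ is twisted by the discriminant character. An
Euler product at $s=1$ stands for its leading coefficient, both here and in
the definition of Tamagawa measure.

Let $dg$ and $dh$ be the Tamagawa measures. Let $d_Rg$ be the Haar measure on
$\GG(\adele)$ that gives the Riemannian measure on $\GG(\R)/K_\infty^\circ$
when $K_\infty^\circ K$ has mass one. Define $d_Rh$ in the same way, using the
restriction of $B$. The following comparison is standard; compare
\cite{Gross}.

\begin{lemma}\label{measures}
$dg\approx\Delta_G^{-1}d_Rg$ and $dh\approx\Delta_H^{-1}d_Rh$.
\end{lemma}

\begin{proof}
We treat $\GG$; the proof for $\HH$ is the same. Let $\Omega$ be a rational
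invariant form of top degree. The $|\Omega|_\ell$-volume of $K_\ell$ is
rational, and for almost all primes $\ell$ it equals
$\ell^{-\dim\GG}\#\GG(\mathbf F_\ell)=\prod_{v|\ell}\Delta_{G,v}^{-1}$. Since
$B$ is rational, $|\Omega|_\infty$ agrees up to $\approx$ with the volume form
of $B$. It remains to see that
$\vol K_\infty^\circ\approx\Delta_{G,\infty}^{-1}$.

Up to isogeny our compact groups are products of groups $\SO(m)$,
$\mathrm U(m)$ and $\mathrm{SU}(m)$. The form $B$ is rational on their
standard $\Q$-forms, and all rational metrics give the same volume up to
$\approx$. Fibering over spheres, with $\vol S^{j-1}=2/\Gamma_\R(j)$, gives
\[
\vol\SO(m)\approx\prod_{j=1}^m\Gamma_\R(j)^{-1}\sim\pi^{\lfloor m^2/4\rfloor},
\qquad \vol\mathrm U(m)\approx\prod_{j=1}^m\Gamma_\C(j)^{-1}.
\]
For $\mathrm{SU}(m)$ one omits $j=1$. This proves the claim, because
$\Gamma_\R(1)=1$ and the degrees of $\SO_m$ add up to
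$\lfloor m^2/4\rfloor$.
\end{proof}

\subsection{The cohomological vector}
Let $\fp_H\subset\fp$ be the complexified tangent spaces of the two symmetric
spaces, and let $\nu$ be a real unit vector in
$\det\fp_H\subset\wedge^q\fp$. The form $\omega$ is given by a map
$T\colon\wedge^q\fp\to\Pi^K$, which is $K_\infty$-equivariant up to a sign
character $\varepsilon$. Similarly $\omega_\psi$ is given by a map $T_\psi$.
By the definitions,
\begin{equation}\label{unwind}
\langle\omega,\gamma\rangle\sim\int_{[\HH]}g_fT(\nu)\,d_Rh,\qquad
\langle\omega,\omega\rangle\sim\sum_x\|T(x)\|^2 .
\end{equation}
Here $x$ runs over an orthonormal basis of $\wedge^q\fp$, and norms on $\Pi$
are taken with respect to $d_Rg$.

\begin{lemma}\label{vector}
$\|T(\nu)\|^2\in\Q\cdot\langle\omega,\omega\rangle$, and likewise for $T_\psi$
and $\omega_\psi$.
\end{lemma}

\begin{proof}
Cuspidal harmonic forms inject into cohomology \cite[5.5]{Borel}. So the
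multiplicity one condition says that $T$ spans
$\mathrm{Hom}_{K_\infty}(\wedge^q\fp,\Pi^K\otimes\varepsilon)$. Hence $T$
factors through the projector $e_\tau$ onto an isotypic component $\tau$ of
$\wedge^q\fp$, and $\tau$ is irreducible. By Schur's lemma
\[
\frac{\|T(\nu)\|^2}{\sum_x\|T(x)\|^2}
=\frac{B(e_\tau\nu,\nu)}{B(\nu,\nu)\dim\tau}.
\]
Give $\GG(\R)$ the $\Q$-structure defined by matrices over $\Q(i)$, or over
$\Q$ in case (3). Then $B$, $K_\infty$, $\fp$ and the line through $\nu$ are
defined over $\Q$. Every irreducible representation of $K_\infty$ is defined
over $\Q(i)$. Indeed $\mathrm U(m)$ and $\SO(m)$ split over $\Q(i)$, while the
irreducible representations of $\mathrm O(m)$ are cut out of traceless tensors
by Young symmetrizers \cite[Chapter V]{Weyl}. So $e_\tau$ is defined over
$\Q(i)$, and the displayed number lies in $\Q(i)\cap\R=\Q$.
\end{proof}

\subsection{The working hypotheses}\label{working}
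For $g_f\in\GG(\adele_f)$, factor $\varphi=g_fT(\nu)$ as $\otimes\varphi_v$
over the places of $E$. With $dh_v$ the local Tamagawa measures, define
$\alpha_v$ by
\begin{equation}\label{local}
\int_{\HH_E(E_v)}\frac{\langle h\varphi_v,\varphi_v\rangle}
{\langle\varphi_v,\varphi_v\rangle}\,dh_v
=\alpha_v\cdot\frac{\Delta_{G,v}}{\Delta_{H,v}^2}\,
\frac{L_v(\half,\Pi,\rho)}{L_v(1,\Pi,\Ad)} .
\end{equation}
The hypotheses of \cite[\S6.7]{PV} give the following statements. They
presuppose that $T(\nu)\neq0$, and that $L(s,\Pi,\Ad)$ has neither a zero nor
a pole at $s=1$.
\begin{itemize}
\item[(i)] The Ichino--Ikeda formula \cite{II} holds up to $\Q^*$:
\[
\frac{|\int_{[\HH]}\varphi\,dh|^2}{\int_{[\GG]}|\varphi|^2\,dg}\sim
\frac{\Delta_G}{\Delta_H^2}\,
\frac{\Lambda(\half,\Pi,\rho)}{\Lambda(1,\Pi,\Ad)}\prod_v\alpha_v .
\]
\item[(ii)] $\alpha_v=1$ for almost all $v$.
\item[(iii)] $\alpha_v\in\Q$ for all finite $v$.
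\item[(iv)] $\alpha_\infty$ is a nonzero rational multiple of a power of
$|\mathrm{disc}\,E|^{1/2}$.
\end{itemize}

In case (3), let $\psi_G$ be the character $\psi\circ\det$ of the factor
$\PGL_m$ of $\GG$ with $m$ even. It restricts to $\psi\circ\det$ on $\HH$, and
is nontrivial on $K_\infty$. So $\psi_GT_\psi$ takes values in
$\Pi\otimes\psi_G$ and has the same sign as $T$. As in \cite{PV}, the
hypotheses are made for this map too. Twisting $\Pi$ by $\psi_G$ replaces
$\rho$ by $\rho\otimes\psi$ and does not change the adjoint $L$-function.

\subsection{Periods in terms of $L$-values}

\begin{prop}\label{period}
Under the working hypotheses there are $c\approx1$ and $r,r_\psi\in\Q$ with
\[
P=rc\,\frac{\Lambda(\half,\Pi,\rho)}{\Lambda(1,\Pi,\Ad)},\qquad
P_\psi=r_\psi c\,\frac{\Lambda(\half,\Pi,\rho\otimes\psi)}{\Lambda(1,\Pi,\Ad)} .
\]
If $\Pi$ has a nonzero $\HH(\adele)$-invariant functional, then $(g,U)$ can be
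chosen so that $r\neq0$. In case (3) the same holds for $\Pi\otimes\psi_G$ and
$r_\psi$.
\end{prop}

\begin{proof}
Write $dg=c_G\Delta_G^{-1}d_Rg$. By Lemma \ref{measures}, $c_G\approx1$, and
the corresponding constant for $\HH$ has rational square. Since $\omega$ is
real, \eqref{unwind} and Lemma \ref{vector} give
\[
P\sim\frac{|\int_{[\HH]}\varphi\,d_Rh|^2}{\int_{[\GG]}|\varphi|^2\,d_Rg}
\sim c_G\,\frac{\Delta_H^2}{\Delta_G}\,
\frac{|\int_{[\HH]}\varphi\,dh|^2}{\int_{[\GG]}|\varphi|^2\,dg}
\sim c_G\,\frac{\Lambda(\half,\Pi,\rho)}{\Lambda(1,\Pi,\Ad)}\prod_v\alpha_v .
\]
So we take $c=c_G\alpha_\infty$, and then $r\sim\prod_{v\nmid\infty}\alpha_v$.
In cases (1) and (2) the formula for $P_\psi$ is the same statement. In case
(3) we repeat the argument with $\psi_GT_\psi$. The same $c$ serves, because
$\alpha_\infty\in\Q^*$ for both representations.

For the nonvanishing we use the following local theorem. For an irreducible
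tempered $\Pi_v$ at a finite place, the Hermitian form
$\int_{\HH_E(E_v)}\langle hu,u'\rangle\,dh_v$ converges and is positive
semidefinite, and it is nonzero if $\Pi_v$ has a nonzero invariant functional.
See \cite[Proposition 1.1]{II} and \cite[Proposition 5.7]{Waldspurger} for
orthogonal groups, and \cite[\S6]{SV} for linear groups. The translates of
$\varphi_v$ span $\Pi_v$, so one of them lies outside the radical of this
form. Starting from $g_f=1$, we make such a translation at each of the
finitely many places where $\alpha_v=0$, and then take $U$ small enough.
\end{proof}

\section{The compatibility theorem}\label{sec-main}

\subsection{} We can now give the precise statement. Deligne's conjecture is
listed explicitly; \cite{PV} counts it, with coefficients, as a case of
Beilinson's.

\begin{theorem}\label{main}
Let $\HH\subset\GG$ and $\Pi$ be as in \S\ref{setup}, and let $P,P_\psi$ be as
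in \S\ref{cycles}. Assume:
\begin{itemize}
\item[(a)] Beilinson's conjecture for $A$ (\S\ref{beilinson}), and Deligne's
for $M$ and $M\otimes\psi$ (\S\ref{deligne});
\item[(b)] the existence of the motives of $\Pi$ (\S\ref{motives});
\item[(c)] the working hypotheses (\S\ref{working}).
\end{itemize}
Then
\begin{equation}\label{mainformula}
P\,P_\psi\in\Q\cdot(\vol L_\Pi)^{-2}.
\end{equation}
In particular, $P\in\sqrt\Q\cdot(\vol L_\Pi)^{-1}$ in cases (1) and (2).

If $L(\half,\Pi,\rho)\neq0$ and $\Pi$ has a nonzero $\HH(\adele)$-invariant
functional, then $(g,U)$ can be chosen so that $P\neq0$. In case (3) the same
holds for $P_\psi$, with $\Pi\otimes\psi_G$ in place of $\Pi$.
\end{theorem}

\begin{proof}
We use two consequences of \eqref{key}, proved in the next section
(Propositions \ref{cancel} and \ref{arch}):
\begin{gather}
\lambda(M)=\lambda(A)\quad\text{in }(k\otimes\C)^*/k^*,\label{first}\\
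L_\infty(\half,\Pi,\rho)\,L_\infty(\half,\Pi,\rho\otimes\psi)
\sim\pi^{-d}L^*_\infty(0,\Pi,\Ad)^2.\label{second}
\end{gather}

Since $\rho$ is symplectic, $\det M=X(1,-2d)=\Q(d)\otimes k$. By Deligne's
conjecture, Lemma \ref{weight-1} and \eqref{first}, the element
\[
\frac{L(0,M)\,L(0,M\otimes\psi)}{\pi^d\lambda(A)}\in k\otimes\C
\]
lies in $k\otimes1$. It also lies in $1\otimes\C$, by (b3) and because $A$ has
rational coefficients. So it is rational:
\[
L(\half,\Pi,\rho)\,L(\half,\Pi,\rho\otimes\psi)\in\Q\cdot\pi^d\lambda(A).
\]
Multiply by \eqref{second} and eliminate $\lambda(A)$ by Lemma \ref{volume}.
This gives
\[
\Lambda(\half,\Pi,\rho)\,\Lambda(\half,\Pi,\rho\otimes\psi)
\in\Q\cdot\frac{\Lambda^*(0,\Pi,\Ad)^2}{(\vol L_\Pi)^2}.
\]
The motive $A$ is self-dual, so its root number is $\pm1$, and the functional
equation gives $\Lambda^*(0,\Pi,\Ad)^2\sim\Lambda(1,\Pi,\Ad)^2$. Now
\eqref{mainformula} follows from Proposition \ref{period}, as do the
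nonvanishing assertions.
\end{proof}

\section{Highest weights and Hodge linear algebra}\label{sec-weights}

It remains to prove \eqref{key}, and to deduce \eqref{first} and
\eqref{second} from it.

\subsection{The identity of weights}\label{identity}

\begin{lemma}\label{weights}
The torus $\widehat T$ acts on $\det\rho^+$ and on $\det\gh^+$ by the same
character.
\end{lemma}

\begin{proof}
The group $\Gh$ is a product of $[E:\Q]$ copies of the dual group of $\GG_E$,
and $\rho$ restricts to the sum of the corresponding copies of $\rho_E$. So it
is enough to consider one copy.

\emph{Linear groups.} The weights of the standard representation of
$\SL_{n+1}$ have heights $n,n-2,\dots,-n$. Those of the dual standard
representation of $\SL_n$ have heights $n-1,n-3,\dots,1-n$. For $|a|\leq n$,
let $e_a$ be the weight of height $a$ in these lists. Among the differences
$e_b-e_a$ with $b>a$, those with $b-a$ odd are the positive weights of
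$\rho_E$, and those with $b-a$ even are the positive roots. The coefficients
of $e_b$ in the two sums are
\[
\Bigl\lceil\frac{n+b}2\Bigr\rceil-\Bigl\lceil\frac{n-b}2\Bigr\rceil=b
\qquad\text{and}\qquad
\Bigl\lfloor\frac{n+b}2\Bigr\rfloor-\Bigl\lfloor\frac{n-b}2\Bigr\rfloor=b .
\]

\emph{Orthogonal groups.} The dual group is
$\SO_{2\lceil n/2\rceil}\times\Sp_{2\lfloor n/2\rfloor}$. The weights of its
two standard representations are $\pm e_a$ for $0\leq a<n$, where $e_a$ has
height $a$. Even $a$ belong to the first factor and odd $a$ to the second.
Among the $e_b\pm e_a$ with $b>a$, those with $b-a$ odd are the positive
weights of $\rho_E$. Those with $b-a$ even, together with the $2e_b$ for odd
$b$, are the positive roots. Both sums equal $\sum_b2\lceil b/2\rceil e_b$.
\end{proof}

\subsection{Cancellation of the periods}

\begin{prop}\label{cancel}
$\lambda(M)=\lambda(A)$ in $(k\otimes\C)^*/k^*$.
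\end{prop}

\begin{proof}
Let $X$ be a pure motive whose extreme Hodge component $X^{p,p'}$, the one
with $p-p'$ greatest, has rank one. Let $\cQ(X)\in(k\otimes\C)^*/k^*$ be the
scalar that represents $F_\infty\colon X^{p,p'}\to X^{p',p}$ in $k$-bases of
$\gr^pX_\dR$ and $\gr^{p'}X_\dR$. This invariant has three properties.
\begin{itemize}
\item[-] It is unchanged if we pass to a direct summand containing $X^{p,p'}$.
\item[-] It is unchanged if we tensor with a motive of rank one. On such a
motive $F_\infty=\pm1$, and the same de Rham basis vector enters the source
and the target.
\item[-] For any pure $X$ we have $\lambda(X)=\cQ(\wedge^mX)$, where $m$ is
the rank of $X^>$. Indeed the extreme component of $\wedge^mX$ is $\det X^>$
and the opposite one is $\det X^<$, each with its de Rham structure.
\end{itemize}

Now let $W$ be $\rho$ or $\gh$, with $w=-1$ or $0$ respectively, and let
$m=\dim W^+$. The line $\det W^+\subset\wedge^mW$ is stable under
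$\widehat B\rtimes\Gal_\Q$. So it generates a subrepresentation $C(W)$ of
$\LG$ which is irreducible under $\Gh$, with highest weight line $\det W^+$.
The motive $X(C(W),mw)$ is a direct summand of $\wedge^mX(W,w)$. By (b2) it
contains the extreme Hodge component, because $\det W^+$ is the unique weight
line of greatest height in $\wedge^mW$. Therefore
\[
\lambda(M)=\cQ\bigl(X(C(\rho),-d)\bigr),\qquad
\lambda(A)=\cQ\bigl(X(C(\gh),0)\bigr).
\]

By Lemma \ref{weights}, $C(\rho)$ and $C(\gh)$ have the same highest weight.
So $\eta=\mathrm{Hom}_{\Gh}(C(\gh),C(\rho))$ is a one-dimensional
representation of $\Gal_\Q$, and $C(\rho)\simeq C(\gh)\otimes\eta$. Hence
\[
X(C(\rho),-d)\simeq X(C(\gh),0)\otimes X(\eta,-d).
\]
The last factor has rank one, so the two invariants $\cQ$ agree.
\end{proof}

\subsection{Cancellation of the archimedean factors}

\begin{prop}\label{arch}
$L_\infty(\half,\Pi,\rho)\,L_\infty(\half,\Pi,\rho\otimes\psi)
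\sim\pi^{-d}L^*_\infty(0,\Pi,\Ad)^2$.
\end{prop}

\begin{proof}
By \eqref{parameter}, for any representation $W$ of $\LG$,
\[
L_\infty(s,\Pi,W)=\Gamma_\R(s)^a\,\Gamma_\R(s+1)^b
\prod_\mu\Gamma_\C\bigl(s+\half\langle\mu,\Sigma\rangle\bigr).
\]
Here $\mu$ runs over the weights of $W^+$, with multiplicity, and $a+b$ is the
dimension of the part of $W$ of height zero. By Lemma \ref{weights}, the sum
$h$ of the heights of the $\mu$ is the same for $\rho$, for $\rho\otimes\psi$
and for $\gh$. The heights are odd for the first two, and even for the third.
So \eqref{gamma} gives
\[
L_\infty(\half,\Pi,\rho)=L_\infty(\half,\Pi,\rho\otimes\psi)
\sim\pi^{-(d+h)/2},\qquad L^*_\infty(0,\Pi,\Ad)\sim\pi^{-h/2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The proofs of the last two propositions use only that $\rho$ is symplectic,
has odd heights and satisfies \eqref{key}. They apply without change, for
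example, to the triple tensor product representation of $\SL_2^3$.
\end{rem}

\end{document}
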